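\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}

\newcommand{\expect}{{\mathbf{E}}}
\newcommand{\ind}{{\mathbf{1}}}
\newcommand{\groundset}{{\mathcal{U}}}
\newcommand{\indsets}{{\mathcal{I}}}
\newcommand{\val}{{\operatorname{val}}}
\newcommand{\rank}{{\operatorname{rank}}}
\newcommand{\OPT}{{\mathsf{OPT}}}
\newcommand{\RA}{{\mathsf{RandAlg}}}

\begin{document}

\title{A Short Proof of the Optimal Randomized Ratio\\ for the Buyback Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A seller accepts bids online under a matroid constraint and may cancel
an accepted bid by paying $f$ times its value. Ashwinkumar and
Kleinberg proved that the best competitive ratio of a randomized
seller against an oblivious adversary is
$-W\left(\frac{-1}{e(1+f)}\right)$, where $W$ is the lower branch of
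Lambert's function. We give a short, self-contained proof of both
halves of this theorem, for all matroids and all $f\geq 0$. The upper
bound follows from a rank count and one integral. The lower bound is a
telescoping sum over the bids $1,2,\ldots,n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose a seller with limited stock receives offers one at a time and
has to answer each on the spot. A refusal is final. An acceptance can
be withdrawn later, to make room for a better offer, but the seller
then loses the sale and also pays $f$ times its value in compensation.
When the sets of offers that can be honored together form a matroid,
this is the \emph{matroid buyback problem} of Babaioff et
al.~\cite{BHK} and Constantin et al.~\cite{CFMP}.

The seller is measured against the best feasible set in hindsight.
Ashwinkumar and Kleinberg~\cite{AK} showed that, against an oblivious
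adversary, the optimal randomized competitive ratio is
\[
c=-W\left(\frac{-1}{e(1+f)}\right),
\qquad\text{that is, the solution $c\geq 1$ of }\ e^{c-1}=(1+f)\,c .
\]
One algorithm attains this ratio on every matroid, and no algorithm
does better even with a single item for sale.

We reprove the upper bound in Section~\ref{s:algo}. The algorithm is
that of~\cite{AK} with a particular tie-breaking rule, and it is the
analysis that changes. The original analysis quotes the optimality of
the online exchange algorithm for matroids. It then arranges the
canceled bids in chains, bounds them by two inductions and a geometric
series, and transfers the result through a filtering lemma and a
rounding lemma. We observe that the bid values cancel out of the
expected payoff, so that it suffices to \emph{count} bids, and the
counts can be read off from the rank function. No exchange argument or
greedy optimality theorem is used.

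We reprove the lower bound in Section~\ref{s:lowerbound}. The original
proof passes to a continuous-time problem and shows, by first-order
conditions and an induction, that some best response to a random
stopping time is a geometric progression. We need neither step. The
inequality that selects the algorithm's parameter also bounds each
term in the payoff of an \emph{arbitrary} strategy by a logarithm, and
the logarithms telescope.

\paragraph{Adaptive adversaries.}
Only oblivious adversaries are considered here. As noted in~\cite{AK},
randomization is useless against an adaptive offline adversary, by a
general theorem of Ben-David et al.~\cite{BBKTW}.

\paragraph{Related work.}
The closest work is~\cite{AK}. From it we take the randomly shifted
geometric rounding, the random filter, the stopping time with tail
$1/x$, and the expression of the single-item payoff as a sum of
increments. Ekbatani, Feng and Niazadeh~\cite{EFN} gave another route
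to the optimal single-item algorithm, through a fractional primal-dual
algorithm followed by lossless online rounding. Their method extends to
bipartite matching, which we do not treat. The deterministic problem
was settled in~\cite{BHK,CFMP}.

Two of our tools are familiar from other settings. Integrating the
ranks of level sets is a standard device that goes with the analysis
of the greedy algorithm~\cite{Edmonds}. Our telescoping step is a
relative of the use of the AM--GM inequality on consecutive bid ratios
by Angelopoulos and Simon~\cite{AS}. Adapting an argument of
Gal~\cite{Gal} for linear search, they reprove in this way the lower
bound of Chrobak et al.~\cite{CKNY} for online bidding.

\section{Preliminaries}
\label{s:preliminaries}

\subsection{The model}

Let $(\groundset,\indsets)$ be a matroid on
$\groundset=\{1,\ldots,n\}$, and fix $f\geq 0$. At time $k$ the
algorithm learns the bid $v_k\geq 0$ and the restriction of the matroid
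to $\{1,\ldots,k\}$. It then chooses an independent set
$S^k\subseteq S^{k-1}\cup\{k\}$, where $S^0=\emptyset$. Writing
$\val(S)=\sum_{i\in S}v_i$, its payoff is
\[
\val(S^n)-f\cdot\val\Bigl(\bigcup\nolimits_k S^k\setminus S^n\Bigr).
\]
Let $\OPT=\max_{S\in\indsets}\val(S)$. An algorithm is
\emph{$\alpha$-competitive} against an oblivious adversary if its
expected payoff is at least $\OPT/\alpha$ on every instance fixed in
advance. In the \emph{single item case}, the independent sets are
those of size at most one.

\subsection{Greedy sets and ranks}

An element is \emph{spanned} by a set if adding it does not raise the
rank of the set. Given a list of elements, its \emph{greedy set}
consists of the entries that are not spanned by the entries ahead of
them. We use one elementary property:
\begin{equation}\label{eq:prefix}
\text{the greedy set meets each prefix of the list in a basis of that prefix.}
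\end{equation}
Indeed, a basis of a prefix spans the same elements as the prefix
does, so the next entry extends the basis exactly when the prefix does
not span it.

For $t>0$ let $\rho(t)=\rank\{i : v_i\geq t\}$. Every set $S$ has
$\val(S)=\int_0^\infty|\{i\in S: v_i\geq t\}|\,dt$, and the integrand
is at most $\rho(t)$ when $S$ is independent. Hence
\begin{equation}\label{eq:opt}
\OPT\leq\int_0^\infty\rho(t)\,dt .
\end{equation}

\section{Upper bound against oblivious adversary}
\label{s:algo}

The algorithm rounds the bids down to a random geometric grid and
follows the greedy set of the rounded bids, taking each bid only with
a certain probability. Its analysis has two steps:
\begin{enumerate}
\item Between consecutive grid points, $\rho$ determines how many bids
the greedy set retains and bounds how many it drops.
\item The expected payoff is an integral of these two counts.
\end{enumerate}
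Bids of value zero can be rejected and ignored, so assume that all
$v_i>0$.

\subsection{The algorithm and a rank count}

\begin{algorithm}[h]
\caption{$\RA(r)$, for a parameter $r>1+f$}
\begin{algorithmic}[1]
\STATE Draw $u$ uniformly from $[0,1)$. The \emph{grid} is
$\{r^{u+j} : j\in\mathbb{Z}\}$.
\FOR{$k=1,2,\ldots$}
\STATE Let $w_k$ be the largest grid point that is at most $v_k$.
\STATE Using a fresh coin, declare $k$ \emph{active} with probability
$w_k/v_k$.
\STATE List all of $1,\ldots,k$ by decreasing $w_i$, with ties in order
of arrival.
\STATE Let $G^k$ be the greedy set of this list, and let $S^k$ consist
of its active elements.
\ENDFOR
\end{algorithmic}
\end{algorithm}

These moves are legal. Each $G^k$ is independent by~\eqref{eq:prefix}.
Inserting $k$ into the list can only enlarge the set ahead of an older
element, so $G^k\subseteq G^{k-1}\cup\{k\}$. Both properties pass to
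the sets $S^k$.

The sets $G^k$ depend on the grid but not on the coins, and each $t>0$
lies on exactly one of the possible grids. On that grid, the elements
rounded to $t$ form the \emph{level} $L_t=\{i : t\leq v_i<rt\}$. Using
the same grid, define the retained and the dropped elements of this
level:
\[
R_t=L_t\cap G^n,
\qquad
B_t=L_t\cap\Bigl(\bigcup\nolimits_k G^k\setminus G^n\Bigr).
\]
Thus $R_t$ and $B_t$ are non-random sets, defined for every $t>0$.

\begin{lemma}\label{lem:count}
For every $t>0$, we have $|R_t|=\rho(t)-\rho(rt)$ and
$|B_t|\leq\rho(rt)$.
\end{lemma}
\begin{proof}
Since $t$ and $rt$ are grid points, $\{i: v_i\geq t\}$ and
$\{i: v_i\geq rt\}$ are prefixes of the final list. Their difference
is $L_t$, so~\eqref{eq:prefix} gives the equality.

Within a level, earlier arrivals are always listed first. An element
of $R_t\cup B_t$ belongs to some $G^k$, so it is not spanned by the
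earlier arrivals in $L_t$. Therefore $R_t\cup B_t$ is independent, and
$|R_t|+|B_t|\leq\rho(t)$. Subtracting the equality finishes the proof.
\qed
\end{proof}

\subsection{The competitive ratio}

\begin{theorem}\label{thm:upper}
For every $r>1+f$, the algorithm $\RA(r)$ is
$\frac{r\ln r}{r-1-f}$-competitive against an oblivious adversary, on
every matroid.
\end{theorem}
\begin{proof}
Fix an element $i$. The number $\log_r(v_i/w_i)$ is uniform on
$[0,1)$, so $w_i$ has density $1/(t\ln r)$ on $(v_i/r,v_i]$. This
interval is exactly the set of $t$ with $i\in L_t$. Given $w_i=t$,
element $i$ is active with probability $t/v_i$. If active, it adds
$v_i$ to the payoff when $i\in R_t$ and $-fv_i$ when $i\in B_t$. In
all other cases it adds nothing. Hence, by Lemma~\ref{lem:count}
and~\eqref{eq:opt},
\begin{align*}
\expect[\text{payoff}]
&=\sum_{i\in\groundset}\int_{v_i/r}^{v_i}
v_i\bigl(\ind[i\in R_t]-f\,\ind[i\in B_t]\bigr)
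\cdot\frac{t}{v_i}\cdot\frac{dt}{t\ln r}\\
&=\frac{1}{\ln r}\int_0^\infty\bigl(|R_t|-f\,|B_t|\bigr)\,dt\\
&\geq\frac{1}{\ln r}\int_0^\infty\bigl(\rho(t)-(1+f)\rho(rt)\bigr)\,dt\\
&=\frac{1-(1+f)/r}{\ln r}\int_0^\infty\rho(t)\,dt
\ \geq\ \frac{r-1-f}{r\ln r}\cdot\OPT ,
\end{align*}
as claimed. \qed
\end{proof}

It remains to choose $r$. Put $r^*=(1+f)c=e^{c-1}$. The inequality
$\ln x\leq x-1$ at $x=r^*/r$ reads $c-1-\ln r\leq(1+f)c/r-1$, that is,
\begin{equation}\label{eq:tangent}
1-\frac{1+f}{r}\ \leq\ \frac{\ln r}{c}
\qquad\text{for all $r>0$, with equality at $r=r^*$.}
\end{equation}
If $f>0$, then $c>1$ and $r^*>1+f$, so $\RA(r^*)$ is $c$-competitive
by Theorem~\ref{thm:upper}.

If $f=0$, then $c=1$, and we skip the rounding by taking $w_i=v_i$.
All elements are then active, and by~\eqref{eq:prefix} the final set
has $\rho(t)$ elements of value at least $t$ for every $t>0$. The
payoff is $\int_0^\infty\rho(t)\,dt\geq\OPT$. So the ratio $c$ is
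attained for every $f\geq 0$.

\section{Lower Bound}
\label{s:lowerbound}

The upper bound used the equality case of~\eqref{eq:tangent}. The
lower bound uses the inequality, together with averaging over a random
input in the manner of Yao~\cite{Yao}.

\begin{theorem}\label{thm:lower}
If a randomized algorithm for the single item case is
$\alpha$-competitive against an oblivious adversary, then
$\alpha\geq c$.
\end{theorem}
\begin{proof}
Fix $n$ and present the bids $1,2,\ldots,N$, where
$N\in\{1,\ldots,n\}$ is drawn in advance with $\Pr[N\geq m]=1/m$ for
$m=1,\ldots,n$. Then $\expect[\OPT]=\sum_{m=1}^n 1/m\geq\ln n$.

Fix the random choices of the algorithm. Let $b_1<\cdots<b_k$ be the
bids it accepts on the full sequence $1,\ldots,n$, and put $b_0=0$.
Being online, on input $1,\ldots,N$ it accepts exactly those bids
$b_j$ that are at most $N$, and it has to buy back all but the last of
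them. Its payoff is therefore at most
\[
\sum_{j=1}^k\bigl(b_j-(1+f)\,b_{j-1}\bigr)\cdot\ind[N\geq b_j].
\]
Take the expectation over $N$, and apply~\eqref{eq:tangent} with
$r=b_j/b_{j-1}$ to every term after the first:
\[
\expect[\text{payoff}]
\ \leq\ \sum_{j=1}^k\Bigl(1-(1+f)\frac{b_{j-1}}{b_j}\Bigr)
\ \leq\ 1+\frac1c\sum_{j=2}^k\ln\frac{b_j}{b_{j-1}}
\ \leq\ 1+\frac{\ln n}{c}.
\]
This holds for every outcome of the algorithm's random choices, and so
also on average over them. Competitiveness now gives
$\ln n\leq\alpha\,(1+(\ln n)/c)$. Dividing by $\ln n$ and letting
$n\to\infty$ yields $\alpha\geq c$. \qed
\end{proof}

The lower bound in~\cite{AK} is stated for a continuous version, in
which any real number between $1$ and the stopping time may be
accepted. The proof above covers that version too: take $N$ real, with
$\Pr[N\geq x]=1/x$ for $x\in[1,n]$.

\end{document}
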